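\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\DS}{{D\!\!\!\!/}\,}
\newcommand{\D}{{\cal D}}

\title{\large\bf $V_{ub}$, $V_{cb}$ and Decay Constants from a\\
Convergent Expansion in the Heavy Quark Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dispersive bound is derived for the dependence of QCD correlators on the mass of a
heavy valence quark. It gives an expansion which contains all quark and antiquark
contributions, converges for every positive mass and has an explicit error bound that
survives the continuum limit. Given the usual spectral gap, pseudoscalar decay constants
and the $B\to D$ and $B\to\pi$ form factors are shown to be analytic in the quark mass,
and to be recoverable from lighter quarks with a geometrically small error.
No new numerical values are extracted.
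\end{abstract}

Exclusive determinations of $|V_{ub}|$ and $|V_{cb}|$, like the predictions for leptonic
$B$ decays, need hadronic matrix elements at a finite heavy quark mass $m$. Heavy quark
effective theory (HQET) supplies them as series in $1/m$. These series are cut off at low
order with no bound on the remainder, although the first correction to the decay
constants is large \cite{neubert}.

Wang, Wu and Yan \cite{wwy} addressed this difficulty with a heavy quark effective field
theory (HQEFT) that keeps the antiquark field \cite{wu}. They found $f_B=196\pm44$ MeV
and $f_D=298\pm109$ MeV, and extracted both CKM elements. Their expansion is also
truncated without an error bound.

Lattice QCD has since reached a far higher precision, for example
$f_{B^+}=189.4(1.4)$ MeV and $f_{D^+}=212.7(0.6)$ MeV \cite{milc}. The finest lattices
now accommodate the physical $b$ quark. However, the continuum results still combine
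several heavy masses through a low order polynomial motivated by HQET
\cite{milc,cassar}. Such polynomials also enter the ratio method \cite{etm} and the
interpolation to the static limit \cite{alpha}. As noted by Conigli et al.\ \cite{alpha},
this is a model, since it is truncated and omits the logarithms in the power corrections.

For the dependence on $q^2$, models were replaced long ago by a conformal expansion with
a unitarity bound \cite{bgl}. We shall do the same for the dependence on $m$. Dispersion
relations in a mass have been used for charm mixing \cite{falk} and for fermion masses
\cite{li}. One has also been proposed for the pion mass, with analyticity as an
assumption \cite{ledwig}. We know of none that comes with a nonperturbative bound on the
discontinuity. Our tools are the positivity argument behind the QCD inequalities
\cite{ineq} and the eigenvalue representation of Banks and Casher \cite{bc}.

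Let us first see where the antiquarks reside in the QCD Lagrangian
$\bar Q(i\DS-m)Q$. Remove the phase $e^{-imv\cdot x}$ and split $Q$ into its upper and
lower components. Elimination of the lower block shows that the upper block of the
propagator is exactly the inverse of \cite{mrr}
\begin{equation}
 {\cal A}=iv\cdot D+i\DS_\perp\,\frac{1}{2m+iv\cdot D}\,i\DS_\perp .
\end{equation}
Virtual antiquarks are thus contained in ${\cal A}$ before it is truncated. The HQEFT
kernel is ${\cal A}(iv\cdot D)^{-1}{\cal A}$ (Eq.(2.55) of Ref.\cite{wu2}). Its inverse
has a double pole on the free mass shell, and twice the $1/m$ term of ${\cal A}^{-1}$.
We therefore keep the aim of Ref.\cite{wwy} but work with the full Dirac propagator.

Put the theory on a Euclidean lattice with spacing $a$, finite spatial volume and
infinite time extent. Two properties will be used.

(i) The gauge field average $\langle\cdots\rangle$ is a probability measure. All sea
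quark masses are held at their physical values, so the measure does not depend on the
valence mass $m$.

(ii) The valence propagator is $S(m)=(\D+m)^{-1}$, where $\D$ is anti-Hermitian and
independent of $m$. This holds for staggered quarks. It also holds, up to a factor
$i\gamma_5$, for maximally twisted quarks \cite{tm}, with $\D=-i\gamma_5D_W$.

Write $(Y,Y')=a^4\sum_x{\rm tr}\,Y^\dagger(x)Y'(x)$, and let $\eta$ be the point source
at the origin. A correlator with one line of the heavy quark has the form
\begin{equation}\label{form}
 C(m)=\langle (Y,S(m)\eta)\rangle ,\qquad K^2\equiv\langle\|Y\|^2\rangle .
\end{equation}
The vector $Y$ collects the other propagators and does not depend on $m$. For example,
let $\phi_n$ equal one for $nw\le x_0<(n+1)w$ and zero elsewhere, with $w$ fixed and
$n\ge1$. If $m_l$ is the light quark mass, the choice
\begin{equation}\label{Y2}
 Y=\phi_n\,S(m_l)\eta
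\end{equation}
gives the heavy-light pseudoscalar correlator $C_n(m)$, summed over this time window.
In this case $K_n^2=C_n(m_l)$ is just the pion correlator.

The density $d\rho(\lambda)$ of Dirac eigenvalues $i\lambda$ per unit volume satisfies
$\langle\|G(\D)\eta\|^2\rangle=\int|G(i\lambda)|^2d\rho$. By (i) and the Cauchy--Schwarz
inequality,
\[
 |\langle(Y,G(\D)\eta)\rangle|^2\le K^2\int|G(i\lambda)|^2\,d\rho .
\]
The Riesz representation theorem then provides a function $g$, independent of $m$, with
\begin{equation}\label{disp}
 C(m)=\int\frac{g(\lambda)\,d\rho(\lambda)}{m+i\lambda},\qquad
 \int|g|^2\,d\rho\le K^2 .
\end{equation}
This is a dispersion relation in the quark mass with a bounded discontinuity. In
particular, $C(m)$ is analytic for ${\rm Re}\,m>0$.

Now suppose that $C$ is known at $N\ge2$ distinct positive masses $m_1,\dots,m_N$. Define
\begin{equation}\label{est}
 \hat C(m)=\sum_{i=1}^Nc_i\,C(m_i),\qquad
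 c_i=\frac{p(m_i)}{p(m)}\prod_{j\ne i}\frac{m-m_j}{m_i-m_j},\qquad
 p(x)=\prod_{j=3}^N(x+m_j).
\end{equation}
In words, $p\,C$ is interpolated by a polynomial of degree $N-1$. Our main result is that
{\it under (i) and (ii), for every $m$ with ${\rm Re}\,m>0$,}
\begin{equation}\label{main}
 |C(m)-\hat C(m)|\;\le\;{\cal E}\equiv K\sqrt{\chi}\;
 \prod_{j=3}^N\left|\frac{m-m_j}{m+m_j}\right| ,
\end{equation}
{\it where}
\begin{equation}\label{chi}
 \chi=\int\frac{|m-m_1|^2\,|m-m_2|^2\;d\rho(\lambda)}
 {|m+i\lambda|^2\,(m_1^2+\lambda^2)(m_2^2+\lambda^2)} .
\end{equation}

For the proof we use rational interpolation with reflected poles, a classical device
\cite{walsh}. We may take $m\ne m_i$. The function
\begin{equation}\label{R}
 R(s)=\frac{1}{m+s}\;\frac{p(-s)}{p(m)}\;\prod_{j=1}^N\frac{m_j-m}{m_j+s}
\end{equation}
falls like $s^{-3}$ and has only simple poles. Its residue is $1$ at $s=-m$ and $-c_i$ at
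$s=-m_i$. Hence $R(s)=(m+s)^{-1}-\sum_ic_i(m_i+s)^{-1}$, and Eq.(\ref{disp}) gives
$C-\hat C=\int g\,R(i\lambda)\,d\rho$. For $j\ge3$ the factors
$(m_j-i\lambda)/(m_j+i\lambda)$ have unit modulus, so that
$K^2\int|R(i\lambda)|^2d\rho={\cal E}^2$. The Cauchy--Schwarz inequality completes the
proof.

Each further mass multiplies the bound by a known number smaller than one. The constant
$\chi$ does not depend on $N$. For real $m$ and $\mu=\min(m,m_1,m_2)$,
\begin{equation}
 \chi\le(m-m_1)^2(m-m_2)^2\,\sigma_3(\mu),\qquad
 \sigma_3(\mu)=\int\frac{d\rho}{(\mu^2+\lambda^2)^3} .
\end{equation}
For free continuum quarks with three colors, $d\rho=3|\lambda|^3d\lambda/4\pi^2$ and
$\sigma_3=3/(8\pi^2\mu^2)$.

The same information can be put in the form of a series. For any $\mu>0$ and
$z=(\mu-m)/(\mu+m)$, summation of a geometric series verifies that
\[
 \frac1{m+s}=\frac1{\mu+s}-\frac{m-\mu}{(\mu+s)^2}
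 +\frac{2\mu(m-\mu)^2}{m+\mu}\sum_{k\ge0}z^k\frac{(\mu-s)^k}{(\mu+s)^{k+3}},
 \qquad s=i\lambda .
\]
Inserting this in Eq.(\ref{disp}), one obtains
\begin{gather}
 C(m)=C(\mu)+(m-\mu)\,C'(\mu)+\frac{2\mu(m-\mu)^2}{m+\mu}\sum_{k\ge0}a_kz^k ,
 \label{series}\\
 a_k=\int\frac{(\mu-i\lambda)^k}{(\mu+i\lambda)^{k+3}}\,g\,d\rho ,\qquad
 |a_k|\le K\sqrt{\sigma_3(\mu)} .\label{ak}
\end{gather}
The $a_k$ are independent of $m$, and involve only heavy propagators of the single mass
$\mu$. The series converges for all $m>0$. With $\mu=\sqrt{m_cm_b}$ and
$m_b/m_c\simeq4.6$, the whole range from charm to bottom lies in $|z|<0.37$. By contrast,
the $1/m$ expansion is made about $z=-1$, on the boundary of the disc.

When $d\rho=\rho(\lambda)d\lambda$, there is also a bound of the type familiar from
Ref.\cite{bgl}. The functions $\sqrt{\mu/\pi}\,(\mu-i\lambda)^k/(\mu+i\lambda)^{k+1}$ are
orthonormal on the real line. Bessel's inequality for $g\rho/(\mu+i\lambda)^2$ therefore
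gives
\begin{equation}\label{unit}
 \sum_{k\ge0}|a_k|^2\le\frac{\pi K^2}{\mu}\,
 \sup_\lambda\frac{\rho(\lambda)}{(\mu^2+\lambda^2)^2} .
\end{equation}

To remove the lattice we need the standard results on renormalization, which rest on
power counting and are taken here as input.

(iii) Quark masses and eigenvalues are multiplied by the same factor $Z_m$, the number
of modes is invariant, and the nonsinglet scalar and pseudoscalar densities are divided
by $Z_m$. Renormalized correlators at separated points have continuum limits. So has
$\sigma_3$, as shown by Giusti and L\"uscher \cite{gl}.

For the correlator (\ref{Y2}), renormalization divides $C$ by $Z_m^2$, and each of $K$
and $\sqrt\chi$ by $Z_m$. The $c_i$ and the product in Eq.(\ref{main}) depend only on
mass ratios. Both sides of Eq.(\ref{main}) thus scale alike and remain finite, and
{\it the bound holds for the renormalized correlators of continuum QCD}. The two
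subtractions at $m_1$ and $m_2$ were made for this purpose, since with fewer of them the
integral over $d\rho$ would diverge. The bound is locally uniform in complex $m$, so by
Vitali's theorem the limit is analytic in the half plane. Eqs.(\ref{series}) and
(\ref{ak}) pass to the limit with it.

The rate in Eq.(\ref{main}) cannot be improved on the basis of Eq.(\ref{disp}) alone,
provided that $\rho(\lambda)\ge\rho_0>0$. This condition is expected in infinite volume
continuum QCD, because of the chiral condensate at small $\lambda$ \cite{bc} and
asymptotic freedom at large $\lambda$. For a real target mass $m$, consider
\[
 C_*(x)=\frac{K\sqrt{4\pi m\rho_0}}{x+m}\prod_{j=1}^N\frac{m_j-x}{m_j+x} .
\]
By Cauchy's formula it has the form (\ref{disp}) with $g\rho=C_*(-i\lambda)/2\pi$, and
$\int|g|^2d\rho\le K^2$. Both $C_*$ and $-C_*$ vanish at every $m_j$, so the data cannot
distinguish them. For one of them, any estimate is wrong by at least
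\begin{equation}
 |C_*(m)|=K\sqrt{\frac{\pi\rho_0}{m}}\;\prod_{j=1}^N\frac{|m-m_j|}{m+m_j} .
\end{equation}
This differs from ${\cal E}$ by a factor independent of $N$.

At finite $a$ the bound can be tightened by removing the heavy quark phase, as in the
effective theories. Let $Y$ vanish for $x_0<t$. Suppose that $\D$ connects only
neighboring time slices and that $\|[x_0,\D]\|\le1$, as is true for one-link staggered
and for twisted mass quarks. Following Combes and Thomas \cite{ct}, note that the
Hermitian part of $e^{\theta x_0}\D e^{-\theta x_0}$ is $\kappa[x_0,\D]$, where
$\kappa=\sinh(a\theta)/a$. Therefore
$|(Y,e^{-L\D}\eta)|\le e^{\kappa L-\theta t}\|Y\|\|\eta\|$ for $L,\theta>0$. From
$S(m)=\int_0^\tau e^{-L(m+\D)}dL+e^{-\tau(m+\D)}S(m)$ it follows, for $0<m<\kappa$, that
\begin{equation}\label{local}
 \left|e^{m\tau}C(m)-\langle(e^{\tau\D}Y,S(m)\eta)\rangle\right|
 \le\frac{K\|\eta\|}{\kappa-m}\;e^{\kappa\tau-\theta t} .
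\end{equation}
For $\tau<t$ and a small fixed $a\theta$, the right side is exponentially small in $1/a$.
The vector $e^{\tau\D}Y$ has the same norm as $Y$. Up to this small error in each value
used, Eq.(\ref{main}) thus applies to $e^{m\tau}C(m)$, and the bound on $C(m)$ gains a
factor $e^{-m\tau}$. Here $m$ is the bare mass, so the gain disappears logarithmically as
$a\to0$. We shall not use it below.

We now turn to the decay constants. Let $M$ be the mass of the pseudoscalar meson and
$f_M$ its decay constant. The passage from correlators to hadrons needs the usual
spectral assumption.

(iv) The meson is separated by a gap $\Delta$ from the other states in its channel,
which contribute with positive weights.

With $r=e^{-Mw}$ and $d=e^{-\Delta w}$, the continuum correlator is then
\begin{equation}\label{spec}
 C_n=Z\,r^n\,[1+O(d^n)],\qquad Z=\frac{f_M^2M^2(1-r)}{2(m+m_l)^2} .
\end{equation}
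Positivity gives $0\le r^{-n}C_n-Z\le d^{n-1}(r^{-1}C_1-Z)$. Combining this with
Eq.(\ref{main}), we find for $n\ge2$
\begin{equation}\label{fB}
 \frac{r^{-n}(\hat C_n-{\cal E}_n)-d^{n-1}r^{-1}(\hat C_1+{\cal E}_1)}{1-d^{n-1}}
 \;\le\;\frac{f_M^2M^2(1-r)}{2(m+m_l)^2}\;\le\;r^{-n}(\hat C_n+{\cal E}_n) .
\end{equation}
For $m=m_b$, this encloses $f_B$ using correlators of lighter quarks, $\sigma_3$, and the
values of $m_b$, $M_B$ and $\Delta$. No form is assumed for the mass dependence, and (iv)
is needed only at the physical mass.

The enclosure shrinks geometrically. Let the masses $m_j$ lie in $[m_{\min},m)$ and put
$\beta=(m-m_{\min})/(m+m_{\min})$. Since $K_n=O(e^{-m_\pi nw/2})$, the width of
Eq.(\ref{fB}) is $O(d^n)+O(\beta^Ne^{(M-m_\pi/2)nw})$. Choosing
$nw=N\ln(1/\beta)/(M+\Delta-m_\pi/2)+O(1)$, it becomes
\begin{equation}\label{rate}
 O(\beta^{\gamma N}),\qquad \gamma=\frac{\Delta}{M+\Delta-m_\pi/2} .
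\end{equation}

One can also make a statement about $f_M$ itself. {\it If Eq.(\ref{spec}) holds uniformly
on an interval of valence masses, with $Z$ and $r$ continuous and positive, then $M$ and
$f_M$ are analytic in $m$ inside that interval.} This does not follow merely by letting
$n\to\infty$, because at complex $m$ the correlator could have zeros close to the real
axis.

To exclude them we use the two-constants theorem \cite{ransford}. Let $h$ be analytic
with $|h|\le A$ in a disc $U$, and let $|h|\le B\le A$ on a segment $I\subset U$. Then
$|h|\le B^\omega A^{1-\omega}$, where $\omega$ is the harmonic measure of $I$ in
$U\setminus I$. It tends to one at the interior points of $I$.

Fix an interior mass $m_0$ and put $\bar r=r(m_0)$. By Eq.(\ref{main}) with $N=2$, the
$C_n$ are bounded uniformly in $n$ on a disc about $m_0$. The same is then true of
\[
 H_n=C_{n+1}C_{n-1}-C_n^2 .
\]
For real $m$ the ground state cancels in $H_n$, leaving $O(r^{2n}d^n)$. On a short enough
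segment about $m_0$ this is $O(\bar r^{2n}d^{3n/4})$. The two-constants theorem gives
$H_n=O(\bar r^{2n}d^{n/2})$ in a complex neighborhood of $m_0$.

Next put $y_n=C_{n+1}/C_n$, so that $y_n-y_{n-1}=H_n/(C_nC_{n-1})$, and define
$\epsilon>0$ by $1-\epsilon=d^{1/8}$. For each large $n_0$ there is a smaller
neighborhood in which $|C_{n_0}|\ge Z(m_0)\bar r^{n_0}/2$ and
$|y_{n_0}-\bar r|<\epsilon\bar r/2$. Suppose that $|y_j-\bar r|<\epsilon\bar r$ there for
$n_0\le j<n$. Then
\[
 |C_nC_{n-1}|\ge\tfrac14Z(m_0)^2\,\bar r^{2n-1}d^{n/4},\qquad
 |y_n-y_{n-1}|\le c\,d^{n/4},
\]
with $c$ independent of $n_0$. Choose $n_0$ so that
$c\sum_{n>n_0}d^{n/4}<\epsilon\bar r/2$. By induction, $|y_n-\bar r|<\epsilon\bar r$ for
all $n\ge n_0$. Hence $y_n$ converges uniformly and geometrically to an analytic function
that continues $r$. The product
$C_n/r^n=C_{n_0}r^{-n_0}\prod_{j=n_0}^{n-1}(y_j/r)$ then converges uniformly as well, and
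continues $Z$. This proves the statement.

If the gap persists on an interval containing $[m_c,m_b]$ in its interior, as lattice
analyses routinely assume, the scaling law can therefore be written exactly as
\begin{equation}\label{cheb}
 f_M\sqrt M=\sum_{k\ge0}b_k\,T_k(u),\qquad m_c\le m\le m_b .
\end{equation}
Here $T_k$ are the Chebyshev polynomials, and $u$ is the linear function of $1/m$ that
maps the range onto $[-1,1]$. By analyticity the $b_k$ fall geometrically, though this
argument does not give their rate. The corresponding HQET and HQEFT formulae in
Ref.\cite{wwy} stop at order $1/m$. Eq.(\ref{cheb}) includes all powers and logarithms.

The element $|V_{cb}|$ is obtained from $B\to Dl\nu$ and $B\to D^*l\nu$. Create the heavy
meson at the origin, insert a current with Dirac matrix $\Gamma$ in window $n$, and
absorb the final meson in window $2n+1$. If the final quark has mass $m'$, the
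three-point function $C_n^{(3)}$ has the form (\ref{form}) with
\begin{equation}
 Y=\phi_n\,\Gamma^\dagger S(m')^\dagger\,\phi_{2n+1}\,S(m_l)\eta ,
\end{equation}
up to momentum phases and a unitary Dirac matrix at the sink. Since
$\|S(m')\|\le1/m'$,
\begin{equation}\label{K3}
 K\le K_{2n+1}/m' ,
\end{equation}
where $K_{2n+1}^2$ is again the pion correlator. Eqs.(\ref{main}), (\ref{series}) and
(\ref{ak}) thus hold at any lattice spacing, for every current and every recoil. Neither
Luke's theorem \cite{luke} nor the HQEFT relation $h_-=0$ \cite{wwy} is needed.

For a scalar current and a pseudoscalar final meson, both $C^{(3)}_n$ and
$K_{2n+1}\sqrt\chi/m'$ are divided by $Z_m^3$ under renormalization. The bound therefore
survives the continuum limit. Let $M'$ and $E'$ be the mass and energy of the final
meson, $r'=e^{-E'w}$, and let $\Delta$ now be the smaller of the gaps in the two
channels. Then
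\begin{equation}\label{three}
 C^{(3)}_n=(rr')^n\,[\,W+O(d^n)\,] .
\end{equation}
The amplitude $W$ is the product of $\sqrt Z$, the overlap at the sink, a known kinematic
factor and the scalar matrix element $(M^2-M'^2)f_0(q^2)/(m-m')$. Balancing the two
errors as before gives
\begin{equation}\label{W}
 (rr')^{-n}\hat C_n^{(3)}=W+O(\beta^{\gamma'N}),\qquad
 \gamma'=\frac{\Delta}{M+E'+\Delta} .
\end{equation}

If Eq.(\ref{three}) holds uniformly in $m$, then $W$ is also analytic. Indeed, the
differences between successive values of $(rr')^{-n}C^{(3)}_n$ are analytic near $m_0$
and grow at most exponentially with $n$. On the real axis they are $O(d^n)$. By the
two-constants theorem they are uniformly summable in a complex neighborhood of $m_0$.

For vector and axial currents one more subtraction is needed in the continuum. The
resolvent identity gives
\begin{equation}
 \frac{C(m)-C(\mu)}{\mu-m}=\langle(S(\mu)^\dagger Y,S(m)\eta)\rangle ,
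\end{equation}
which again has the form (\ref{form}). The new $K^2$ is a quark loop with two currents,
two sink operators and two pseudoscalar densities, so both sides of Eq.(\ref{main})
renormalize alike. One of the densities is integrated between the currents. When it meets
one current, a singularity of degree three is integrated over four coordinates. When it
meets both, one of degree six is integrated over eight. This $K$ is therefore finite by
the power counting used in (iii). The conclusions about $W$ carry over, provided that it
does not grow with $n$.

The element $|V_{ub}|$ is treated in the same way, with $m'=m_l$ and a pion in the final
state. For both $B\to\pi$ and $B\to D$ the scalar current already fixes the normalization.
Since $f_+(0)=f_0(0)$, one has for massless leptons, apart from electroweak corrections,
\begin{equation}
 \left.\frac{d\Gamma}{dq^2}\right|_{q^2=0}
 =\frac{G_F^2\,|V_{q'b}|^2\,(M_B^2-M'^2)^3}{192\pi^3M_B^3}\,f_0(0)^2 ,\qquad q'=u,c .
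\end{equation}
By Eqs.(\ref{fB}) and (\ref{W}), the hadronic input for $|V_{ub}|$ and $|V_{cb}|$ is thus
the limit of a geometrically convergent sequence, built from correlators with quarks
lighter than the $b$.

These results do not reduce the present lattice uncertainties. The bound covers the worst
case, and relative to the signal it contains the large factor $e^{(M-m_\pi/2)nw}$. For
the $B$ meson, with $\Delta\simeq0.18$ GeV from the $B^*\pi$ threshold, Eq.(\ref{rate})
gives only $\gamma\simeq0.03$. Errors $\delta_i$ in the input add $\sum_i|c_i|\delta_i$
to ${\cal E}$, and in an extrapolation the $c_i$ typically grow exponentially with $N$.
For resonances such as the $\rho$ and $D^*$ the correlator bound holds, but
Eq.(\ref{three}) requires a finite volume in which they are the lowest states. For
$f_{B^*}$ and $f_{D^*}$ the bound holds at every lattice spacing, but its constant grows
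logarithmically as $a\to0$. Inclusive decays involve two $b$ quark lines and have not
been treated.

In summary, positivity of the QCD measure leads to a dispersive bound in the heavy quark
mass. It replaces the truncated $1/m$ series of HQET and HQEFT by the convergent
expansions (\ref{est}) and (\ref{series}), which keep all antiquark effects and have
explicit remainders. With standard renormalization and a spectral gap, it yields a
two-sided bound on $f_B$, convergent approximations to the form factors that determine
$|V_{cb}|$ and $|V_{ub}|$, and the analyticity of these quantities in the quark mass.
A smaller constant in place of $K$ would be the most useful next step toward a numerical
application.

\end{document}
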